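\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm i}

\title{On the minimum number of quartets shared by several phylogenetic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The recently proved conjecture of Bandelt and Dress says that two phylogenetic
trees share asymptotically at least as many quartets as two random trees do.
We show that this principle fails for larger collections: for every $k\ge4$
there are $k$ trees that share a smaller proportion of quartets than $k$ random
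trees, and the ratio between the two proportions decays exponentially in $k$.
For quartets separating two prescribed groups of taxa in caterpillar trees,
we prove that random labelling is asymptotically optimal if and only if $k\le2$.
\end{abstract}

\section{Introduction}

Different genes often suggest different evolutionary histories for the same
species. A phylogenetic study therefore tends to produce a collection of trees,
and one needs to measure how much they have in common. A standard way to do so
uses \emph{quartets}. An unrooted binary tree divides any four of its leaves into
two pairs, in one of three possible ways. The \emph{quartet distance}~\cite{EMM}
between two trees counts the sets of four leaves that they divide differently.

If the leaves of two trees are labelled at random, the trees agree on a third of
the quartets on average. Bandelt and Dress~\cite{BD} conjectured in 1986 that no
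two trees agree on substantially fewer, so that the maximum distance on $n$ leaves
is $(\frac23+o(1))\binom n4$. Their upper bound of $\frac{14}{15}$ for the constant
was lowered to $\frac9{10}$ by Alon, Snir and Yuster~\cite{ASY}, and to $0.69$ by
Alon, Naves and Sudakov~\cite{ANS}, who also settled the case of caterpillars.
The conjecture was proved in 2026 by Pachter~\cite{Pachter}, and Gr\"unewald and
Huang~\cite{GH} gave another proof.

Much less is known for more than two trees. The work on simultaneous
separation~\cite{SY} and on agreement subtrees of several trees~\cite{CCFSSW}
concerns the structure that such collections are forced to share. Here we ask
whether random trees remain the most dissimilar ones. Let $cq(T_1,\dots,T_k)$ be
the number of sets of four leaves on which $T_1,\dots,T_k$ all induce the same
quartet, and put
\[
  p_k=\lim_{n\to\infty}\ \min_{T_1,\dots,T_k}\ cq(T_1,\dots,T_k)\Big/\binom n4,
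\]
where the trees have the same $n$ leaves. Random labelling gives $p_k\le3^{1-k}$,
and the Bandelt--Dress theorem says that equality holds for $k=2$. To our
knowledge, no better construction was known for any $k$. There is also a good
reason to expect equality in general: at the random labelling, the second
variation of the number of common quartets is positive definite for every $k$
(see Section~\ref{sec:model}). Our main result shows that equality nevertheless
fails.

\begin{theorem}\label{thm:main}
There is an absolute constant $\eps>0$ such that, for every $k$,
\[
  3\cdot9^{-k}\ \le\ p_k\ \le\ (1-\eps)^{\lfloor k/4\rfloor}\,3^{1-k}.
\]
In particular, random labelling is not asymptotically optimal for any $k\ge4$.
\end{theorem}

The lower bound is elementary, and the substance is in the upper bound. It plays
the role for trees that Thomason's colourings~\cite{Thomason} play for
monochromatic cliques, although the construction is unrelated. All the trees in
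it are \emph{caterpillars}, that is, their internal vertices form a path.

Theorem~\ref{thm:main} leaves open whether $p_3=\frac19$. In a closely related
problem we can locate the transition exactly. Suppose that the taxa form two
groups of size $n$. Choose two taxa $a,b$ from the first group and two taxa $c,d$
from the second, uniformly at random. Let $q_k$ be the limit, as $n\to\infty$, of
the minimum over all collections of $k$ caterpillars of the probability that each
of them separates $\{a,b\}$ from $\{c,d\}$. Random labelling gives $q_k\le3^{-k}$.

\begin{theorem}\label{thm:caterpillar}
We have $q_k=3^{-k}$ for $k\le2$, and $q_k<3^{-k}$ for every $k\ge3$.
\end{theorem}

The case $k=1$ is the inequality behind Lehmann's two-sample test~\cite{Lehmann}.
The case $k=2$ strengthens the caterpillar theorem of~\cite{ANS}, which follows
from it by dividing the taxa into two groups at random.

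These questions also have a statistical meaning. Take four independent samples
of a random vector in $\mathbb R^k$ with continuous marginals. Each coordinate
divides the samples into a lower and an upper pair. Let $\tau_k$ be the
probability that the $k$ unordered partitions coincide, minus $3^{1-k}$. Then
$\tau_2$ is the sign covariance of Bergsma and Dassios~\cite{BerDas}, which is
nonnegative and vanishes only under independence (see~\cite{DHS,GH}). Both
properties are lost in higher dimensions.

\begin{theorem}\label{thm:tau}
For every $k\ge4$ there are random vectors with uniform marginals for which
$\tau_k<0$, and others for which $\tau_k=0$ although the coordinates are not
independent.
\end{theorem}

Section~\ref{sec:prelim} contains the basic definitions and the lower bound.
In Section~\ref{sec:calculus} we develop our main tool, a calculus for
distributions that oscillate on several scales. Section~\ref{sec:main} gives the
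construction and proves Theorems~\ref{thm:main} and~\ref{thm:tau}.
Theorem~\ref{thm:caterpillar} is proved in Section~\ref{sec:caterpillar}, and we
end with some open problems. No computer calculations are used.

\section{Preliminaries}\label{sec:prelim}

A \emph{phylogenetic tree} on a set $X$ is a tree with leaf set $X$ whose other
vertices have degree three. It induces the quartet $[ab|cd]$ if some edge
separates $\{a,b\}$ from $\{c,d\}$. Every linear order of $X$ gives a caterpillar,
in which any four leaves are divided into the first two and the last two.

Averaging over the deletion of leaves shows that the normalized minima defining
$p_k$ and $q_k$ are nondecreasing in $n$, so the limits exist. If we take two
collections of trees and apply one random permutation to the labels of the
second collection, we obtain
\begin{equation}\label{eq:submult}
  p_{k+l}\le p_kp_l/3 .
\end{equation}
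Adding a randomly labelled caterpillar similarly gives $q_{k+1}\le q_k/3$.

For real $a,b,c,d$, let $K(a,b,c,d)$ be $1$ if $\max(a,b)<\min(c,d)$ or
$\max(c,d)<\min(a,b)$, and $0$ otherwise. For signed measures $\mu,\nu$ on
$[0,1]^k$, put
\[
  Z(\mu,\nu)=\int\prod_{i=1}^kK(a_i,b_i,c_i,d_i)\,
  d\mu(a)\,d\mu(b)\,d\nu(c)\,d\nu(d).
\]
We identify an absolutely continuous measure with its density.

\begin{proposition}\label{prop:sample}
If $\mu,\nu$ are probability densities on $[0,1]^k$, then $p_k\le3Z(\mu,\mu)$ and
$q_k\le Z(\mu,\nu)$.
\end{proposition}

\begin{proof}
Sample $n$ independent points from $\mu$, and let $T_i$ be the caterpillar given
by the order of their $i$th coordinates. Any four points form a common quartet
with probability $3Z(\mu,\mu)$. For the second inequality, sample one group from
$\mu$ and the other from $\nu$.
\end{proof}

The lower bound comes from cutting the trees one after another at a central
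vertex, in the spirit of~\cite{SY}.

\begin{proposition}\label{prop:lower}
Any $k$ phylogenetic trees on the same $n$ leaves share at least
$3(9^{-k}-6/n)\binom n4$ quartets.
\end{proposition}

\begin{proof}
Let $\mu,\nu$ be any probability distributions on $X$, and choose $a,b\sim\mu$ and
$c,d\sim\nu$ independently. Call $(a,b,c,d)$ \emph{good} for a tree if $\{a,b\}$
and $\{c,d\}$ intersect or are separated by an edge. We claim that it is good for
all $k$ trees with probability at least $9^{-k}$.

It suffices to find disjoint events of the form $\{a,b\in A,\ c,d\in B\}$, of
total probability at least $\frac19$, on which the quadruple is good for $T_k$.
We can then condition on each of them and apply induction. If some leaf $x$ has
$\nu(x)>\frac12$, take $A=X$ and $B=\{x\}$. Otherwise $T_k$ has an internal vertex
whose three branches $A_1,A_2,A_3$ satisfy $\nu(A_j)\le\frac12$. Taking
$B_j=X\setminus A_j$, we get
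\[
  \sum_j\mu(A_j)^2\nu(B_j)^2\ \ge\
  \Big(\sum_j(1-\nu(A_j))^{-2}\Big)^{-1}\ \ge\ \frac1{4+4+1}
\]
by the Cauchy--Schwarz inequality and convexity. This proves the claim. When
$\mu$ and $\nu$ are uniform, the four leaves are distinct with probability at
least $1-6/n$, and the proposition follows.
\end{proof}

\section{Multiscale calculus}\label{sec:calculus}

We first expand $Z$ around the uniform distribution. We then introduce
distributions that are small perturbations of it in the weak sense but large
perturbations pointwise, and compute the leading term of $Z$ for them.

\subsection{The model}\label{sec:model}

For $x,a,c\in[0,1]$ let
\[
  U_x(a)=\mathbf 1_{a<x}-x,\qquad
  \Gamma(a,c)=\int_0^1U_x(a)U_x(c)\,dx
  =\tfrac1{12}-\tfrac12|a-c|+\tfrac12(a-\tfrac12)^2+\tfrac12(c-\tfrac12)^2 .
\]
Both functions have integral zero in $a$. Write $s_{xy}=\operatorname{sgn}(x-y)$.
In the absence of ties, $4K=(s_{ac}+s_{bd})(s_{ad}+s_{bc})$. Substituting
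$s_{xy}=2U_x(y)+2x-1$ gives
\begin{equation}\label{eq:K}
\begin{split}
  K(a,b,c,d)=\tfrac13&+U_a(c)U_a(d)+U_b(c)U_b(d)+U_c(a)U_c(b)+U_d(a)U_d(b)\\
  &-\Gamma(a,c)-\Gamma(a,d)-\Gamma(b,c)-\Gamma(b,d).
\end{split}
\end{equation}
In particular,
\begin{equation}\label{eq:K3}
  \int_0^1K(a,b,c,z)\,dz=\tfrac13+U_c(a)U_c(b)+\Gamma(a,b)-\Gamma(a,c)-\Gamma(b,c).
\end{equation}

Let $\mu,\nu$ be probability densities. For nonempty $S\subseteq[k]$, the
\emph{potential} of $\mu$ on $S$ is
\[
  f_S(x)=\int\prod_{i\in S}U_{x_i}(a_i)\,d\mu(a),
\]
and $g_S$ denotes the corresponding potential of $\nu$. Let $(c_T,z)$ be the point
that agrees with $c$ on $T$ and with $z$ elsewhere. For functions $f,f'$ of the
coordinates in $S,S'$ respectively, define
\begin{equation}\label{eq:pairing}
  \ip{f}{f'}_\nu=\sum_{T\subseteq S\cap S'}\iint f(c_T,z)\,f'(c_T,z)
  \prod_{i\in S\triangle S'}U_{z_i}(c_i)\;d\nu(c)\,dz .
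\end{equation}
The norm $\|\cdot\|$ of a potential is its $L^2$ norm for Lebesgue measure.

\begin{proposition}\label{prop:expansion}
We have $3^kZ(\mu,\nu)-1=\Ex(\mu,\nu)+3^kZ(\mu-1,\nu-1)$, where
\begin{equation}\label{eq:E}
\begin{split}
  \Ex(\mu,\nu)={}&2\sum_{S,S'}3^{|S\cup S'|}(-1)^{|S\triangle S'|}
  \big(\ip{f_S}{f_{S'}}_\nu+\ip{g_S}{g_{S'}}_\mu\big)\\
  &-\sum_S6^{|S|}\big(\|f_S\|^2+\|g_S\|^2\big)+4\sum_S(-3)^{|S|}\int f_Sg_S
\end{split}
\end{equation}
and the sums are over nonempty subsets of $[k]$.
\end{proposition}

\begin{proof}
Let $[\cdot,\cdot,\cdot,\cdot]$ be the multilinear form with kernel
$\prod_i3K(a_i,b_i,c_i,d_i)$, and put $u=\mu-1$, $v=\nu-1$. Integrating $K$ in any
three variables gives $\frac13$, so the terms linear in $u,v$ vanish. By the
symmetries of $K$,
\[
  3^kZ(\mu,\nu)-1=2[u,u,\nu,1]+2[v,v,\mu,1]-[u,u,1,1]-[v,v,1,1]
  +4[u,1,v,1]+[u,u,v,v].
\]
In $[u,u,\nu,1]$, expand the product of the kernels~\eqref{eq:K3} and write each
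$\Gamma$ as an integral. Let $S$ and $S'$ be the sets of coordinates in which $a$
and $b$ occur, and let $T$ be the set where $U_c(a)U_c(b)$ is chosen. Terms with
$S$ or $S'$ empty vanish because $\int u=0$. Treating $[v,v,\mu,1]$ in the same
way gives the first line of~\eqref{eq:E}. For the second line, note that the
integral of $3K$ over $c,d$ is $1+6\Gamma(a,b)$, and its integral over $b,d$ is
$1-3\Gamma(a,c)$.
\end{proof}

For $k=2$ and $\mu=\nu$ with uniform marginals, this expansion gives the identity
$\tau_2=12\int f_{12}^2\,d\mu+24\|f_{12}\|^2$, which goes back to
Yanagimoto~\cite{Yanagimoto} (see~\cite{DHS,Pachter}). For general $k$ and
$\mu=\nu$, the part that is quadratic in $\mu-1$ equals
\[
  \sum_S\big(2\cdot6^{|S|}+4(-3)^{|S|}\big)\|f_S\|^2 .
\]
The coefficient is positive whenever $|S|\ge2$. So any fixed nonzero perturbation
that preserves the marginals increases $Z$ once it is scaled down enough.

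The weakness we shall exploit is that $\ip{f_S}{f_S}_\mu$ integrates $f_S^2$
against marginals of $\mu$. Oscillations of $\mu$ that are too fine to affect the
potentials can move its mass to places where $f_S$ is small.

\subsection{Definitions and notation in the calculus}

As in the theory of two-scale convergence~\cite{Allaire}, we treat each rapid
oscillation as a separate variable. Alongside the \emph{slow} variables
$x_1,\dots,x_k\in[0,1]$, take finitely many \emph{fast} variables
$y_v\in\mathbb R/\mathbb Z$. Each has a coordinate $i(v)\in[k]$, a positive
integer \emph{weight} $w(v)$, and a \emph{speed} $\kappa_v>0$. The speeds are
linearly independent over $\mathbb Q$. The $i$th \emph{block} consists of $x_i$
and all $y_v$ with $i(v)=i$, and $\Omega$ is the product of the blocks. Given a
function $\rho$ on $\Omega$ and an integer $N$, let $\rho^{(N)}$ be the function
on $[0,1]^k$ obtained by substituting
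\[
  y_v=\lfloor\kappa_vN^{w(v)}\rfloor\,x_{i(v)} .
\]

Write $e(t)=\exp(2\pi\ii t)$. A \emph{monomial} is a product $m=m_1\cdots m_k$,
where
\[
  m_i=e\Big(\ell_ix_i+\sum_{i(v)=i}\ell_vy_v\Big)
\]
and the coefficients are integers. Its \emph{support} is $\{i:m_i\ne1\}$. Let
$w_i$ be the largest weight of a fast variable occurring in $m_i$, or $0$ if there
is none. The \emph{weight} of $m$ is $w_1+\dots+w_k$. If $m_i\ne1$, put
\[
  \theta_i=\sum_{i(v)=i,\ w(v)=w_i}\kappa_v\ell_v\quad\text{if }w_i>0,
  \qquad\theta_i=\ell_i\quad\text{if }w_i=0,
  \qquad Im_i=\frac{m_i-1}{2\pi\ii\,\theta_i}.
\]
Then $\theta_i\ne0$, and the substitution turns $m_i$ into $e(nx_i)$ for an
integer $n=(\theta_i+o(1))N^{w_i}$.

A nonnegative trigonometric polynomial on $\Omega$ with constant term $1$ is
\emph{admissible} if
\begin{enumerate}[(i)]
\item each of its nonconstant monomials has weight at least $12$, and
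\item each of its monomials of weight $12$ either has $w_3>0$, or has support
$\{1,2\}$ and $w_1>0$.
\end{enumerate}
To obtain its \emph{potential} on $S$, keep the monomials of weight $12$ and
support $S$, and replace each of them by $\prod_{i\in S}Im_i$. We
use~\eqref{eq:pairing} and~\eqref{eq:E} on $\Omega$ as well. There, coordinates
are replaced by blocks, $dz$ is Lebesgue measure on $\Omega$, and $U_{z_i}(c_i)$
is evaluated at the slow variables.

\subsection{Extremal problems in the calculus}

\begin{proposition}\label{prop:limit}
If $\rho$ and $\sigma$ are admissible, then $\rho^{(N)}$ and $\sigma^{(N)}$ are
probability densities for large $N$, and
\[
  \lim_{N\to\infty}N^{24}\big(3^kZ(\rho^{(N)},\sigma^{(N)})-1\big)=\Ex(\rho,\sigma).
\]
\end{proposition}

\begin{proof}
For large $N$ every nonconstant monomial remains nonconstant after the
substitution, which gives the first assertion. For integers $n\ne0$,
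\begin{equation}\label{eq:primitive}
  \int_0^1U_x(a)e(na)\,da=\frac{e(nx)-1}{2\pi\ii\,n},
\end{equation}
and the integral is zero for $n=0$. Hence, if $f_S$ is a potential of $\rho$, the
corresponding potential of $\rho^{(N)}$ is $N^{-12}(f_S^{(N)}+o(1))$, uniformly on
$[0,1]^k$. The same holds for $\sigma$. Insert this in~\eqref{eq:E}. By the
Riemann--Lebesgue lemma, the integral of any monomial containing a fast variable
tends to zero, also in the presence of the factors $U_{z_i}(c_i)$. Therefore
$N^{24}\Ex(\rho^{(N)},\sigma^{(N)})\to\Ex(\rho,\sigma)$.

It remains to show that $Z(\rho^{(N)}-1,\sigma^{(N)}-1)=o(N^{-24})$. Choose a
nonconstant monomial for each of the four points. The resulting term is a product
over the coordinates of integrals
\[
  J=\int_{[0,1]^4}K(a,b,c,d)\,e(n_aa+n_bb+n_cc+n_dd).
\]
Fix a coordinate, let $w_a,w_b,w_c,w_d$ be the four weights in it, and let $s$ be
their sum. We read off $J$ from~\eqref{eq:K} and~\eqref{eq:primitive}. It is
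$\frac13$ if all frequencies are zero, and it vanishes if exactly one or all four
are nonzero. If exactly two are nonzero, then $J=O(N^{-s})$. If exactly three are
nonzero, say $n_a,n_b,n_c$, then
\[
  J=-\frac1{4\pi^2n_an_b}\int_0^1e(n_cx)\big(e(n_ax)-1\big)\big(e(n_bx)-1\big)\,dx .
\]
This is $O(N^{-w_a-w_b})$, and it vanishes for large $N$ unless
$w_c\le\max(w_a,w_b)$. In the latter case $2(w_a+w_b)\ge s+\min(w_a,w_b)$.

Thus $J=O(N^{-s/2})$ always. Moreover, $J=O(N^{-(s+1)/2})$ if some frequency is
nonzero and all nonzero frequencies have positive weight. If one of the four
monomials has weight above $12$, the first bound makes the product
$O(N^{-49/2})$. Otherwise (ii) shows that the second bound applies in coordinate
$3$ or in coordinate $1$, with the same conclusion.
\end{proof}

\section{Main result}\label{sec:main}

Throughout this section $k=4$, and we look for an admissible $\rho$ with
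$\Ex(\rho,\rho)<0$. It will have three main potentials $F,G,H$. Each of $F$ and
$G$ is a sum of six waves, arranged so that its own contribution to $\Ex$ is
exactly zero. The potential $H$ is added with a small amplitude $t$. It costs
$O(t^2)$, while its interaction with the other two is negative and linear in $t$.

Let $\omega(y)=e(2|y|)$ for $|y|\le\frac12$, extended with period one. This
function is even and Lipschitz, and $\re\omega(y)=\cos4\pi y$. If $y$ is uniform,
then $\omega(y)$ is uniform on the unit circle.

Table~\ref{tbl:main} defines twelve functions $\chi_j,\psi_j$, each the product of
the three entries next to it. Every symbol $v$ other than $\tilde P$ has its own
fast variable $y_v$, in the indicated block and with the weight shown in
parentheses. The symbol stands for the \emph{phase} $\omega(y_v)$. The symbol
$\tilde P$ stands for $\omega(y_P+\frac18)$. We call $A_j$ the \emph{pivot} of
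$\chi_j$, and $B_j$ the pivot of $\psi_j$.

\begin{table}[h]
\centering
\begin{tabular}{|c||l|l|l|}
\hline
 & block 1 & block 2 & block 3\\ \hline
$\chi_1$ & $A_1$ (4) & $P$ (4)    & $Q_1$ (4)\\
$\chi_2$ & $1$       & $A_2$ (8)  & $Q_1$ (4)\\
$\chi_3$ & $1$       & $Q_2$ (5)  & $A_3$ (7)\\
$\chi_4$ & $A_4$ (6) & $Q_2$ (5)  & $Q_3$ (1)\\
$\chi_5$ & $1$       & $A_5$ (11) & $Q_3$ (1)\\
$\chi_6$ & $1$       & $P$ (4)    & $A_6$ (8)\\ \hline
\end{tabular}
\qquad
\begin{tabular}{|c||l|l|l|}
\hline
 & block 2 & block 3 & block 4\\ \hline
$\psi_1$ & $\tilde P$ (4) & $B_1$ (8) & $1$\\
$\psi_2$ & $B_2$ (7)      & $R_1$ (5) & $1$\\
$\psi_3$ & $R_2$ (1)      & $R_1$ (5) & $B_3$ (6)\\
$\psi_4$ & $R_2$ (1)      & $B_4$ (7) & $R_3$ (4)\\
$\psi_5$ & $B_5$ (7)      & $R_4$ (1) & $R_3$ (4)\\
$\psi_6$ & $\tilde P$ (4) & $R_4$ (1) & $B_6$ (7)\\ \hline
\end{tabular}
\caption{Two cycles of six waves. The weights in each row add up to $12$.
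Cyclically consecutive rows agree in the block that contains neither pivot.}
\label{tbl:main}
\end{table}

Let $L\ge8$ and $t\in(0,1)$ be parameters. Choose rationally independent speeds,
in $[L,2L]$ for $A_1,\dots,A_6$ and in $[1,2]$ for all other variables. From now
on, implicit constants are absolute.

Define a probability measure $\beta$ on $\Omega$ as follows. The slow variables,
the fast variables that are not pivots, and $y_{A_1},y_{B_1}$ are independent and
uniform. Each remaining pivot variable is then chosen, independently and with
equal probabilities, from the two solutions $\pm y$ of $\chi_j=\chi_1$ or
$\psi_j=\psi_1$. Thus $\beta$ is supported on
\begin{equation}\label{eq:constraints}
  \chi_1=\dots=\chi_6,\qquad\psi_1=\dots=\psi_6,
\end{equation}
and it is invariant under a change of sign of any one pivot variable.

Let $E(x)=\sin^2\pi x$ and $E_i=E(x_i)$. On the sets of blocks $\{1,2,3\}$,
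$\{2,3,4\}$ and $\{1,2,3,4\}$ respectively, put
\begin{gather*}
  F=L^{-1}E_1E_2E_3\sum_{j=1}^6(-1)^j\re\chi_j,\qquad
  G=E_2E_3E_4\sum_{j=1}^6(-1)^j\re\psi_j,\\
  H=L^{-1}E_1E_2E_3E_4\,\re(A_1Q_1)\,\sin4\pi y_{B_1}.
\end{gather*}
Let $DF,DG,DH$ be obtained by differentiating every summand once in each of its
blocks. In block $i$ we apply $\kappa_v\,\partial/\partial y_v$, where $y_v$ is the
heaviest fast variable of the summand in that block, or $\partial/\partial x_i$ if
there is none. The three resulting functions are $O(1)$. So for a small absolute
constant $\delta>0$, the measure
\[
  \mu=\big(1+\delta(DF+DG+t\,DH)\big)\,\beta
\]
is nonnegative. A subscript $M$ will denote convolution with the Fej\'er kernel of
order $M$ in every fast variable. Then $\mu_M$ is a nonnegative trigonometric
polynomial.

\begin{proposition}\label{prop:potentials}
The polynomial $\mu_M$ is admissible. Its only nonzero potentials are among
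\[
  f_{123}=\delta F_M,\qquad f_{234}=\delta G_M,\qquad
  f_{1234}=\delta tH_M+W,\qquad f_{12},\qquad f_{13},
\]
where $W$, $f_{12}$ and $f_{13}$ are $O(L^{-2})$ at every point, uniformly in $M$.
Every monomial of $W$ contains $y_{A_1}$.
\end{proposition}

\begin{proof}
Replace the ten equations in~\eqref{eq:constraints} by Fej\'er kernels in the
ratios $\chi_j/\chi_1$ and $\psi_j/\psi_1$. This exhibits $\beta$ as a weak limit
of finite linear combinations of the functions
\[
  r=\prod_j\chi_j^{m_j}\prod_j\psi_j^{m'_j},\qquad\sum_jm_j=\sum_jm'_j=0 .
\]
The convergence persists after multiplication by $DF$, $DG$ or $DH$, which are
bounded and continuous outside a $\beta$-null set. We may therefore examine one
$r$ at a time. A product of functions of single variables is said to
\emph{involve} $y_v$ if its factor in $y_v$ has mean zero. All its monomials then
contain $y_v$. In particular, $r$ involves every variable other than $y_P$ whose
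phase has nonzero total exponent.

We claim that the variables other than $y_P$ involved in $r\ne1$ force weight at
least $13$, unless $r$ is a power of $\chi_1/\chi_2$ or of $\chi_1/\chi_6$.
Suppose first that some $m'_j\ne0$. Two pivots $B_j$ in different blocks have
total weight at least $13$. If the involved pivots $B_j$ lie in a single block,
then the second product in $r$ is a power of $\psi_j/\psi_{j+3}$. For $j=1,2,3$
this gives the weights $1+8+4$, $7+5+4$ and $1+5+7$.

Now let all $m'_j$ vanish. Powers of $\chi_j/\chi_{j+3}$ give the weights $6+5+4$,
$11+4$ and $5+8$. Two pivots $A_j$ in different blocks have total weight at least
$13$, except for $A_1$ together with $A_2$, $A_3$ or $A_6$. So we may assume that
$m_1\ne0$ and that the nonzero exponents have their indices in $\{1,2\}$ or in
$\{1,3,6\}$. If $m_3\ne0$, then $A_1,Q_2,A_3$ give weight $16$. This proves the
claim.

The nontrivial powers of $\chi_1/\chi_2=A_1P/A_2$ and $\chi_1/\chi_6=A_1Q_1/A_6$
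have block weights $(4,8,0,0)$ and $(4,0,8,0)$. Call these functions
\emph{exceptional}. We next multiply them by the summands of $DF$, $DG$ and $DH$.
The function $\omega'\omega^m$ is odd, so such a product involves every
differentiated fast variable. The only possible exception is $y_P$, in the
product of a summand of $DG$ with a power of $\chi_1/\chi_2$. That product
involves $y_{A_1}$, $y_{A_2}$ and a variable of block $3$, so it has weight at
least $13$. In all other cases the block weights of the product are at least the
maxima of those of its two factors. Both factors have weight $12$, so the product
has weight at least $13$ unless their block weights coincide. This happens only
for $DH$ and the powers of $\chi_1/\chi_6$.

For $j=2,6$, let $\beta_j$ be defined like $\beta$, but with only the equation
$\chi_j=\chi_1$ imposed. We have shown that, up to monomials of weight at least
$13$, the measure $\mu$ equals
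\begin{equation}\label{eq:light}
  1+\delta(DF+DG+t\,DH)+(\beta_2-1)+(\beta_6-1)+\delta t\,DH\,(\beta_6-1),
\end{equation}
and all nonconstant monomials here have weight $12$. Those of $\beta_2-1$ have
support $\{1,2\}$ and $w_1=4$, and the others have $w_3>0$. Hence $\mu_M$ is
admissible.

Since $E(0)=0$, we have $IE'=E$, and $I(E_im_i)=E_im_i/(2\pi\ii\theta_i)$ for every
nonconstant monomial $m_i$ in the fast variables of block $i$. Thus taking
potentials undoes $D$, and produces the terms $\delta F_M$, $\delta G_M$ and
$\delta tH_M$. The last three terms of~\eqref{eq:light} produce $f_{12}$, $f_{13}$
and $W$. The last one has the factor $E_1$ and involves $y_{A_1}$, so all
monomials of $W$ contain $y_{A_1}$.

After smoothing, each of these three terms has $L^1$ norm $O(1)$ as a function of
$(y_{A_1},y_{A_j})$, with $j=2$ or $6$ as appropriate, for any values of the other
variables. In each of these two variables, $I$ divides the coefficient of
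$e(\ell y)$, $\ell\ne0$, by $2\pi\ii\kappa(\ell+s)$, where $\kappa\ge L$. Here
$s=0$, except in block $3$ of the last term. There we treat the two monomials of
$\cos4\pi y_{B_1}$ separately, and $s=\pm2\kappa_{B_1}/\kappa_{A_6}$ lies in
$[-\frac12,\frac12]$. The series $\sum_{\ell\ne0}e(\ell y)/(\ell+s)$ is a sawtooth
function plus an absolutely convergent series, and is $O(1)$. So each of the two
divisions is a convolution with a kernel bounded by $O(1/L)$. The subtraction of
$1$ in the definition of $I$ at most doubles the supremum norm in each block.
This gives the bound $O(L^{-2})$.
\end{proof}

The proof also shows that all nonconstant monomials of $\beta$ and $\mu$ have
weight at least $12$. No variable has weight above $11$, so each single block is
uniformly distributed under both measures.

\begin{proposition}\label{prop:values}
The following statements hold.
\begin{enumerate}[(i)]
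\item $\ip FF_\mu=5\|F\|^2$, \ $\ip GG_\mu=5\|G\|^2$ \ and \ $\ip FG_\mu=0$.
\item $\ip FH_\mu\ge\gamma L^{-2}$ for an absolute constant $\gamma>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The functions $F,G$ and the measure $\beta$ are even in every pivot variable,
while each summand of $DF$, $DG$ and $DH$ is odd in some pivot variable. So we may
replace $\mu$ by $\beta$. In $\ip FG_\beta$, the slow variable of $c$ in block $4$
occurs only in $U_{z_4}(c_4)$, and hence the integral is zero.

Consider the eight sets $T\subseteq\{1,2,3\}$ in $\ip FF_\beta$. Each of the four
with $|T|\le1$ contributes $\|F\|^2$. The full set contributes nothing, since
$F=0$ on~\eqref{eq:constraints}. Let $|T|=2$, and let $i$ be the remaining block.
The four waves with pivots outside block $i$ form two consecutive pairs. The two
waves of a pair are equal at $c$, have the same factor in block $i$, and carry
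opposite signs. They therefore cancel at $(c_T,z)$. The other two waves have
independent uniform pivots, supplied by $z$, and contribute $\frac26\|F\|^2$. The
total is $(4+3\cdot\frac13)\|F\|^2$. The same argument applies to $G$.

(ii) The function $H$ is odd in $y_{B_1}$, and $F$ does not depend on this
variable. So only sets $T$ containing $3$ contribute, and only those terms of the
density of $\mu$ with respect to $\beta$ that are odd in $y_{B_1}$. One such term
is $\delta t\,DH$. It contributes nothing, as it is odd in $y_{A_1}$ while $F$ and
$H$ are even. The only other one comes from $\psi_1$ and equals
\[
  -\delta\kappa_P\kappa_{B_1}E_2E_3E'(x_4)\,
  \re\big(\omega'(y_P+\tfrac18)\,\omega'(y_{B_1})\big).
\]
Under $\beta$, the variable $y_{B_1}$ is uniform and independent of the variables
of $\chi_1,\dots,\chi_6$. We have
\[
  \int_0^1\omega'(y)\sin4\pi y\,dy=-2\pi,\qquad
  \re\omega'(y_P+\tfrac18)=-4\pi\cos4\pi y_P=-4\pi\re P,
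\]
so integrating out $y_{B_1}$ leaves the factor $8\pi^2\re P$, evaluated at $c$.
Block $4$ gives the factor $\iint E(z)U_z(c)E'(c)\,dc\,dz=\int E^2$.

The joint distribution of the phases in $\chi_1,\dots,\chi_6$ is unchanged when
the four phases $P,Q_2,A_2,A_5$ of block $2$ are all negated. This reverses the
sign of $\re P$, so sets $T$ not containing $2$ contribute zero. The set
$\{1,2,3\}$ contributes zero as in (i). This leaves $T=\{2,3\}$. Here $y_{A_1}$ is
supplied by $z$, and integration in it removes every wave of $F$ except
$-\re\chi_1$. Since $\int\re(A_1PQ_1)\re(A_1Q_1)\,dy_{A_1}=\frac12\re P$, and
$(\re P)^2$ has mean $\frac12$, we obtain
\[
  \ip FH_\mu=2\pi^2\delta\,\kappa_P\kappa_{B_1}
  \Big(\int E^2\Big)^2\Big(\int E^3\Big)^2L^{-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Proposition~\ref{prop:lower}. By~\eqref{eq:submult} and
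$p_1=1$, the upper bound follows once we show that $p_4<3^{-3}$.

Insert the potentials of Proposition~\ref{prop:potentials} in
$\Ex(\mu_M,\mu_M)$. The pairings of $G_M$ with $f_{12}$, $f_{13}$ and $f_{1234}$
vanish. Indeed, take block $3$, $2$ and $1$ respectively. This block belongs to
just one of the two potentials, and every monomial of that potential contains a
fast variable of the block, so the integral over $z$ is zero. All remaining terms
that contain $W$, $f_{12}$ or $f_{13}$ are $O(L^{-3})$, because $F_M$ and $H_M$ are
$O(L^{-1})$ and $\mu_M$ is a probability density.

As $M\to\infty$, the functions $F_M,G_M,H_M$ converge uniformly to $F,G,H$, and
$\mu_M$ converges weakly to $\mu$. The terms containing only $F$ tend to
\[
  27\delta^2\big(4\ip FF_\mu-16\|F\|^2-4\|F\|^2\big)=0
\]
by Proposition~\ref{prop:values}. The same holds for the terms containing only
$G$, and the terms pairing $F$ with $G$ also tend to zero. The terms containing
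only $H$ are $O(t^2L^{-2})$, and those pairing $F$ with $H$ tend to
$-8\cdot3^4\delta^2t\ip FH_\mu$. Hence
\[
  \limsup_{M\to\infty}\Ex(\mu_M,\mu_M)\ \le\
  L^{-2}\big(-648\,\delta^2\gamma\,t+O(t^2)+O(L^{-1})\big).
\]
Choose $t$ small, then $L$ large, and then $M$ large, so that
$\Ex(\mu_M,\mu_M)<0$. By Proposition~\ref{prop:limit}, for large $N$ the
probability density $\mu^*=\mu_M^{(N)}$ satisfies $Z(\mu^*,\mu^*)<3^{-4}$.
Proposition~\ref{prop:sample} now gives $p_4<3^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tau}]
A distribution $\lambda$ has $\tau_k=3Z(\lambda,\lambda)-3^{1-k}$. The density
$\mu^*$ has uniform marginals. Appending $k-4$ independent uniform coordinates
gives a distribution $\lambda_0$ with $\tau_k<0$. The uniform distribution
$\lambda_1$ on the diagonal of $[0,1]^k$ has $\tau_k>0$. Thus $\tau_k=0$ for some
mixture $(1-s)\lambda_0+s\lambda_1$ with $0<s<1$. This mixture has uniform
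marginals and gives positive mass to the diagonal, so its coordinates are not
independent.
\end{proof}

\section{On caterpillar trees}\label{sec:caterpillar}

Since $q_{k+1}\le q_k/3$ and $q_k\le3^{-k}$, Theorem~\ref{thm:caterpillar} follows
from the inequalities $q_3<\frac1{27}$ and $q_2\ge\frac19$. For the first one, the
freedom to use two different distributions replaces the fourth coordinate in the
construction above.

\begin{proposition}
We have $q_3<\frac1{27}$.
\end{proposition}

\begin{proof}
Repeat the construction of Section~\ref{sec:main} without block $4$, without the
factors $E_4$, and without $\psi_3,\dots,\psi_6$. Thus
$G=E_2E_3\re(\psi_2-\psi_1)$ lives on the blocks $\{2,3\}$, and both $F$ and $H$
live on $\{1,2,3\}$. Put
\[
  \mu=\big(1+\delta(DF+DG+t\,DH)\big)\beta,\qquad
  \nu=\big(1+\delta(DF-DG-t\,DH)\big)\beta .
\]
The proof of Proposition~\ref{prop:potentials} applies with fewer cases. It shows
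that $\mu_M$ and $\nu_M$ are admissible, with potentials
\[
  f_{23}=-g_{23}=\delta G_M,\qquad f_{123}=\delta(F_M+tH_M)+W,\qquad
  g_{123}=\delta(F_M-tH_M)-W,
\]
and with $f_{12}=g_{12}$, $f_{13}=g_{13}$ and $W$ as before. Again $G_M$ pairs to
zero with $f_{12}$, $f_{13}$, $W$ and $H_M$.

We next repeat the proof of Proposition~\ref{prop:values}. For both measures
$\ip FF=5\|F\|^2$. Also $\ip GG=3\|G\|^2$, since $G$ vanishes on the support of
$\beta$, and $\ip FG=0$ because of the factor $U_{z_1}(c_1)$. The calculation in
(ii) merely loses the factor from block $4$, and gives
$\ip FH_\mu=-\ip FH_\nu\ge\gamma L^{-2}$. Finally, $\int FH=0$.

As $M\to\infty$, the terms of~\eqref{eq:E} containing only $F$ cancel as before,
and those containing only $G$ tend to $9\delta^2(12-8-4)\|G\|^2=0$. The terms
pairing $F$ with $H$ tend to $108\delta^2t(\ip FH_\nu-\ip FH_\mu)$. Therefore
\[
  \limsup_{M\to\infty}\Ex(\mu_M,\nu_M)\le
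  L^{-2}\big(-216\,\delta^2\gamma\,t+O(t^2)+O(L^{-1})\big),
\]
which is negative for suitable $t$ and $L$. Propositions~\ref{prop:limit}
and~\ref{prop:sample} finish the proof.
\end{proof}

For two caterpillars, completing a square rules out any such construction.

\begin{proposition}
We have $q_2\ge\frac19$.
\end{proposition}

\begin{proof}
Represent each leaf by a cell of a $2n\times2n$ grid, according to its positions
in the two caterpillars. Let $\mu$ and $\nu$ be uniform on the cells of the first
and second group. The probability defining $q_2$ is $Z(\mu,\nu)+O(1/n)$. Apply the
marginal distribution functions of $\nu$ to the two coordinates. This almost
surely preserves the comparisons between a point from $\mu$ and a point from
$\nu$, so it preserves $Z$. We may thus assume that $\nu$ has uniform marginals and
a bounded density. Its potential $g=g_{12}$ is Lipschitz and vanishes on the
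boundary of the square.

In one dimension, put $v_c(a)=U_c(a)-U_c(d)$ and $v_d(a)=U_d(a)-U_d(c)$. Then
\[
  K(a,b,c,d)=v_c(a)v_c(b)+v_d(a)v_d(b).
\]
For $a\in[0,1]^2$, let $V(a)$ be the function of $(c,d)$ with the four components
$v_x(a_1)v_y(a_2)$, indexed by the corners
$(x,y)\in\{c_1,d_1\}\times\{c_2,d_2\}$. We regard it as an element of
$L^2(\nu\times\nu;\mathbb R^4)$, and write the inner product as a dot. If
$\bar V=\int V\,d\mu$, then $Z(\mu,\nu)=\bar V\cdot\bar V$.

Let $h_0=\int V(a)\,da$. Let $h_1$ have the components $g(c_1,d_2)$ and
$g(d_1,c_2)$ at these two corners, and zero at the other two. Write
\begin{gather*}
  X(a)=\int g(a_1,y)^2dy+\int g(x,a_2)^2dx,\qquad
  Y(a)=\iint g(x,y)U_x(a_1)U_y(a_2)\,dx\,dy,\\
  C=\iint g\,\partial_xg\,\partial_yg\,dx\,dy .
\end{gather*}
Multiply two copies of~\eqref{eq:K3}, with the roles of the pairs exchanged. Every
term in which $c$ or $d$ occurs in just one coordinate has mean zero, and we get
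\[
  V(a)\cdot h_0=\tfrac19+g(a)^2+X(a)+\|g\|^2+2Y(a).
\]
Given $c_1=x$ and $d_2=y$, the variables $U_x(d_1)$ and $U_y(c_2)$ are independent,
with means $\partial_yg$ and $\partial_xg$. Integration by parts then gives
\[
  V(a)\cdot h_1=2\iint g\,\big(U_x(a_1)-\partial_yg\big)
  \big(U_y(a_2)-\partial_xg\big)\,dx\,dy=2Y(a)+X(a)-2\|g\|^2+2C .
\]
Averaging these identities over uniform $a$ yields $h_0\cdot h_0=\frac19+4\|g\|^2$
and $h_0\cdot h_1=2C$. Also $h_1\cdot h_1=2\|g\|^2$. So $h=h_0-h_1$ satisfies
\[
  2V(a)\cdot h-h\cdot h=\tfrac19+2g(a)^2
\]
for every $a$. Integrating with respect to $\mu$, we conclude that
\[
  Z(\mu,\nu)=\tfrac19+2\int g^2\,d\mu+(\bar V-h)\cdot(\bar V-h)\ \ge\ \tfrac19.
  \qedhere
\]
\end{proof}

\section{Concluding remarks}

Random labelling asymptotically minimizes the number of common quartets for two
trees, and by Theorem~\ref{thm:main} it does not do so for four or more. We were
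unable to decide whether $p_3=\frac19$. Theorem~\ref{thm:caterpillar} shows that
a proof of this equality would have to use the fact that all four leaves are drawn
from the same distribution. It would also be interesting to know whether the case
$k=2$ of that theorem holds for trees of arbitrary shape.

By~\eqref{eq:submult} the limit $\lim_kp_k^{1/k}$ exists, and
Theorem~\ref{thm:main} places it in the interval $[\frac19,\frac13)$. The gap below
$\frac13$ produced by our construction is extremely small, and we have not tried
to optimize it. What is the value of this limit?

\end{document}
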